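\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Halmos}{\hfill$\square$}
\newcommand{\EP}{\mathbb{E}_{\mathbb{P}}}
\newcommand{\Pmu}{\mathcal{P}_{\mu}}

\begin{document}
\title{A Short Proof for Robust Contracts with Deferred Inspection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider a seller who takes a buyer's bid as a deposit, learns his value after allocating, and may reward a truthful bid. She knows only that the value lies in $[0,1]$ and has mean $\mu$. Bayrak and Bichler showed that, for $\mu$ above a threshold $\mu'\approx0.315$, her best revenue guarantee is $\mu/(2-\mu)$, attained by an explicit contract with linear payments.

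We give a short, self-contained proof of this theorem. The four-piece allocation rule is a capped minimum of lines, and under each line the buyer's truthful utility is a perfect square. These two facts settle monotonicity, participation and incentive compatibility together. They also give a short proof that the contract with maximal payments is Pareto robustly optimal, including for a range of means that the original argument misses. Finally, we show that the threshold $\mu'$ is exact.

\tableofcontents

\section{Introduction}

A seller who can check a buyer's claims after the sale can earn more than one who must rely on prices alone. A platform that rents out storage space, for example, later sees how much each tenant sold. It can collect the bid in advance and refund part of it if the bid proves accurate. When the platform has little data on values, it is natural to choose the contract whose worst-case expected revenue is largest. This paper concerns the basic instance of that problem, with one buyer and a known mean.

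\subsection{Prior Work}

The model of deferred inspection and rewards is due to \citet{alaei}, who solve it for a known prior. \citet{bb} replace the prior by moment information. Their main theorem (Theorem~3.6 there) exhibits a robustly optimal contract with linear payments for every mean $\mu\geq\mu'$. Its companion (Theorem~3.7) states that raising all payments as far as the constraints allow gives a Pareto robustly optimal contract.

Their proofs, which are the only ones we know, work through the allocation rule piece by piece. The first matches the pieces at the breakpoints, differentiates each piece, and checks participation on each. It then locates the best misreport by a first-order condition and checks incentive compatibility on three ranges of types, using a separate polynomial estimate to order two breakpoints. The second compares the contract with a dominating one in nine steps.

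\subsection{Contributions}

We prove both theorems, for the same contracts and the whole range $\mu\in[\mu',1]$, directly from the constraints of the model. No outside result is used.

For the main theorem, we write the allocation rule as a minimum of lines and place one function $u$ between the utility of lying and the utility of telling the truth. A minimum lies below each of its lines, so a single line bounds all misreports of a given type. Truthful utility under each line is a square, so it is easy to compare with $u$. No derivative is computed, no best misreport is needed, and the order of the breakpoints follows by one substitution.

For the companion theorem, we show that a dominating contract must charge at least as much and must allocate below the same lines. It therefore has the same payments. This argument also covers the means between $\mu'$ and $(3-\sqrt5)/2\approx0.382$, where an inequality used in the original proof fails. As a by-product, we prove that no contract guarantees $\mu/(2-\mu)$ when $\mu<\mu'$, a fact that \citet{bb} state informally.

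\subsection{Illustration}

Take $\mu=1/2$. The payment rule is $p^*(\nu)=(8\nu-1)/9$, which earns $1/3$ under every distribution with this mean. The allocation is the minimum of $1$ and the lines
\[
L_k(\nu)=k^2\nu-\tfrac23k+\tfrac89,\qquad 1\leq k\leq\tfrac43,
\]
and these satisfy $\nu L_k(\nu)-p^*(\nu)=(k\nu-1/3)^2$.

Consider the type $\nu=16/25$ and the line of slope $1/\nu$, which has $k=5/4$. If this type reports $\hat\nu$ and forfeits the deposit, his utility is at most $\nu L_{5/4}(\hat\nu)-\hat\nu=8/225$, whatever $\hat\nu$ is. If he is truthful, his allocation is $L_1(\nu)$ and his utility is $(\nu-1/3)^2=529/5625$, which is larger. The proof makes this comparison for all types at once.

\subsection{Organization of the paper}

Section~\ref{sec:lit} places the argument in the literature and identifies the ingredients we borrow. Section~\ref{sec:main} sets up the model and states the results, and Section~\ref{sec:end} concludes. Complete proofs are in the Appendix.

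\section{Related Literature}\label{sec:lit}

Verification of private information was studied by \citet{townsend} in contracting and by \citet{bdl} in allocation without money. In both papers it is costly. In \citet{alaei} it is free, but a lie costs the buyer no more than his deposit. Using convex analysis, they show that the optimal allocation is concave and that each type's payment is set by his most attractive misreport. These facts suggest describing the allocation by its supporting lines. Doing so is a standard device \citep{rockafellar}, and its connection with incentive compatibility is classical \citep{rochet}.

On the robust side, \citet{carrasco} solve the selling problem under moment conditions without inspection. Their method bounds the payment rule from below by a polynomial, and Lemma~\ref{lem:necessary}(ii) below is an explicit bound of this kind. Pareto robust optimality comes from \citet{iancu}; \citet{bkkp} apply it to costly verification.

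Our main debt is to \citet{bb}. The two contracts, the worst-case distribution and the threshold are theirs. So are the misreport $z\sqrt\nu$, whose payoff gives our function $u$, and the discriminant computation that defines the threshold. To check participation, they observe that the two sloped linear pieces of the allocation rule are tangent to its curved piece. We use the whole family of tangents, and we use it for every constraint. From their Pareto argument we keep the idea of testing a competing contract against two-point distributions and against the incentive constraints of high types.

\section{Robust Contract Design}\label{sec:main}

\subsection{The Model}

A buyer has a private value $\nu\in[0,1]$ for one object. He reports $\hat\nu$, deposits that amount, and receives the object with probability $x(\hat\nu)$. The seller then observes $\nu$. A false report forfeits the deposit, while a true report earns a reward that reduces the net payment to $p(\nu)$. A mechanism is a pair of Borel functions $x:[0,1]\to[0,1]$ and $p:[0,1]\to\mathbb{R}$.

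Fix $\mu\in(0,1]$, and let $\Pmu$ be the set of distributions on $[0,1]$ with mean $\mu$. The seller solves
\begin{align}
z^*=\sup_{x,p}\;&\inf_{\mathbb{P}\in\Pmu}\EP[p(\nu)] \tag{MDP}\label{MDP}\\
\text{s.t.}\;\;&\nu x(\nu)-p(\nu)\geq\nu x(\hat\nu)-\hat\nu &&\forall\nu,\hat\nu\in[0,1],\tag{IC}\label{IC}\\
&\nu x(\nu)-p(\nu)\geq0 &&\forall\nu\in[0,1].\tag{IR}\label{IR}
\end{align}
A mechanism is \emph{feasible} if it satisfies these constraints, and \emph{robustly optimal} if it solves \eqref{MDP}. It \emph{guarantees} a number $c$ if $\EP[p(\nu)]\geq c$ for all $\mathbb{P}\in\Pmu$.

\begin{definition}
A robustly optimal mechanism is \emph{Pareto robustly optimal} if no feasible mechanism earns at least as much under every $\mathbb{P}\in\Pmu$ and strictly more under some $\mathbb{P}\in\Pmu$.
\end{definition}

We use the constants
\[
z=\frac{\mu}{2-\mu},\qquad \lambda=\frac{(1+z)^2}{2},\qquad \overline\nu=\lambda-z^2,\qquad K=\frac{\lambda}{2z},\qquad \nu^\star=\frac1{K^2}.
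\]
Since $\mu=2z/(1+z)$, we have $\lambda=2z^2/\mu^2$, $K=z/\mu^2$, $\nu^\star=\mu^2(2-\mu)^2$, and
\begin{equation}\label{eq:constants}
\lambda\mu-z^2=z,\qquad \lambda-2z=1-\overline\nu=\tfrac12(1-z)^2 .
\end{equation}
In particular, $K\geq1$ and $\mu^2\leq z\leq\overline\nu\leq1$. The parameters $\lambda_1,\lambda_0,\underline\nu,\nu^\circ$ of \citet{bb} are our $\lambda,-z^2,\mu^2,z$.

\subsection{Mechanism with a Linear Payment Rule}

The upper bound on revenue comes from the possibility that the highest type imitates a lower one.

\begin{lemma}\label{lem:upper}
Every feasible mechanism satisfies, for all $\nu\in[0,1]$,
\begin{equation}\label{eq:top}
x(\nu)\leq1+\nu-p(1)\qquad\text{and}\qquad p(\nu)+\nu p(1)\leq\nu(1+\nu).
\end{equation}
Consequently, $z^*\leq z$.
\end{lemma}

The main theorem says that this bound is attained once the mean is large enough. Let $D(t)=t^4+2t^2-6t+3$, and define
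\begin{equation}\label{eq:threshold}
z'=\max_{t\in[0,1),\;D(t)\geq0}\frac{3t^2-2t+t\sqrt{2D(t)}}{2-t^2},\qquad \mu'=\frac{2z'}{1+z'}.
\end{equation}
Because $D(t)=(1-t)(3-3t-t^2-t^3)$, the maximum runs over an interval $[0,t_0]$ with $t_0<3/4$. Numerically, $z'\approx0.187$ and $\mu'\approx0.315$; the proofs do not use these values.\footnote{\citet{bb} write $t\in[0,1]$. This admits the isolated point $t=1$, where the objective equals $1$, and would give $\mu'=1$. Excluding that point yields the value $0.315$ that they report, and it only strengthens the theorem.}

\begin{theorem}[\citealp{bb}, Theorem~3.6]\label{thm:linear}
Let $\mu\in[\mu',1]$, and define
\[
p^*(\nu)=\lambda\nu-z^2,\qquad
x^*(\nu)=\begin{cases}
\lambda\nu/(2\mu^2)&\text{if }\nu\in[0,\mu^2),\\
\lambda-z^2/\nu&\text{if }\nu\in[\mu^2,z),\\
\nu+\lambda-2z&\text{if }\nu\in[z,\overline\nu),\\
1&\text{if }\nu\in[\overline\nu,1].
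\end{cases}
\]
Then $(x^*,p^*)$ is robustly optimal and $z^*=\mu/(2-\mu)$. The rule $x^*$ is continuous, weakly increasing and concave.
\end{theorem}

Our proof uses the lines $L_k$ and the function $u$ given by
\[
L_k(\nu)=k^2\nu-2zk+\lambda\quad(1\leq k\leq K),\qquad u(\nu)=\max\{0,\;\lambda\nu-2z\sqrt\nu\}.
\]
The function $u$ is convex and vanishes exactly on $[0,\nu^\star]$. The lines satisfy
\begin{equation}\label{eq:square}
\nu L_k(\nu)-p^*(\nu)=(k\nu-z)^2 .
\end{equation}
We show that $x^*$ is the minimum of $1$ and these lines, and deduce that
\begin{equation}\label{eq:sandwich}
\nu x^*(\hat\nu)-\hat\nu\;\leq\;u(\nu)\;\leq\;\nu x^*(\nu)-p^*(\nu)\qquad\forall\nu,\hat\nu\in[0,1].
\end{equation}
As $u\geq0$, this gives both \eqref{IC} and \eqref{IR}. The assumption $\mu\geq\mu'$ enters only through the inequality $u(\nu)\leq(\nu-z)^2$.

\subsection{Mechanism with Maximal Payments}

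By \eqref{eq:sandwich}, the seller can raise payments until each type keeps exactly $u(\nu)$. The next lemma shows that she can go no further. It also explains where $p^*$ and $u$ come from: a mechanism that guarantees $z$ must charge at least $p^*$ and leave the buyer at least $u$. The lemma does not assume $\mu\geq\mu'$.

\begin{lemma}\label{lem:necessary}
Let $(x,p)$ be feasible, and let $p^*(\nu)=\lambda\nu-z^2$.
\begin{itemize}
\item[(i)] If $\nu x(\nu)\geq p^*(\nu)$ for all $\nu$, then $p(\nu)\leq\nu x(\nu)-u(\nu)$ for all $\nu$.
\item[(ii)] If $\mu<1$ and $(x,p)$ guarantees $z$, then $p(1)=\overline\nu$ and $p\geq p^*$. In particular, by \eqref{IR}, part (i) applies.
\end{itemize}
\end{lemma}

\begin{theorem}[\citealp{bb}, Theorem~3.7]\label{thm:maximal}
Let $\mu\in[\mu',1]$. The pointwise largest payment rule that is feasible with $x^*$ is
\[
p_m^*(\nu)=\nu x^*(\nu)-u(\nu)=\begin{cases}
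\lambda\nu^2/(2\mu^2)&\text{if }\nu\in[0,\mu^2),\\
\lambda\nu-z^2&\text{if }\nu\in[\mu^2,z),\\
\nu(\nu+\lambda-2z)&\text{if }\nu\in[z,\nu^\star],\\
\nu^2-2z(\nu-\sqrt\nu)&\text{if }\nu\in(\nu^\star,\overline\nu),\\
\nu(1-\lambda)+2z\sqrt\nu&\text{if }\nu\in[\overline\nu,1],
\end{cases}
\]
and $(x^*,p_m^*)$ is Pareto robustly optimal.
\end{theorem}

Step~3 of the original proof uses a distribution with mean $\mu$ on $\{z,\nu^\star\}$, and relies on $\mu<\nu^\star$. That inequality holds only for $(3-\sqrt5)/2<\mu<1$. For example, $\mu=1/3$ exceeds $\mu'$ but has $\nu^\star=25/81<\mu$. Our proof never compares $\mu$ with $\nu^\star$, and it confirms the theorem on the whole stated range.

Lemma~\ref{lem:necessary} also shows that the inequality $u(\nu)\leq(\nu-z)^2$ is necessary for the guarantee $z$. The threshold therefore cannot be lowered by choosing a different contract.

\begin{proposition}\label{prop:sharp}
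Let $\mu\in(0,1)$. Some feasible mechanism guarantees $\mu/(2-\mu)$ if and only if $\mu\geq\mu'$.
\end{proposition}

\section{Concluding Remarks}\label{sec:end}

Each line $L_k$ is the incentive constraint of the type $1/k^2$, solved for the allocation when that type's utility is $u(1/k^2)$. The rule $x^*$ is thus the largest allocation compatible with the utilities $u$. This is why one family of lines proves both feasibility and Pareto robust optimality.

We have not revisited the results of \citet{bb} on smaller means, higher moments or several agents. For $\mu<\mu'$ they use worst-case distributions with more atoms. It would be interesting to find an equally explicit utility function in that range.

\appendix
\section{Appendix}

\subsection{Relegated proofs for the linear payment rule}

\noindent{\bf Proof of Lemma~\ref{lem:upper}.}
By \eqref{IC} for type $1$ and $x(1)\leq1$, we have $1-p(1)\geq x(\nu)-\nu$. This is the first inequality. Multiplying it by $\nu$ and using \eqref{IR} gives the second. At $\nu=z$, the second reads
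\[
\frac{1}{1+z}\,p(z)+\frac{z}{1+z}\,p(1)\leq z.
\]
The left side is the revenue under a distribution with mean $2z/(1+z)=\mu$. \Halmos

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:linear}.}
By \eqref{eq:constants}, $p^*$ earns $z$ under every $\mathbb{P}\in\Pmu$, which matches Lemma~\ref{lem:upper}. It remains to establish the shape of $x^*$ and the two inequalities in \eqref{eq:sandwich}.

\medskip
\textbf{Step 1.} \emph{$x^*=\min\{1,h\}$, where $h=\min_{1\leq k\leq K}L_k$.}
As a minimum of lines with slopes in $[1,K^2]$, the function $h$ is continuous, concave and strictly increasing. Also $h(0)=\lambda-2zK=0$. For $\nu>0$, identity \eqref{eq:square} shows that the minimizing $k$ is the point of $[1,K]$ nearest to $z/\nu$. This point is $K$ on $(0,\mu^2]$, $z/\nu$ on $[\mu^2,z]$, and $1$ on $[z,1]$. Substituting it gives the first three formulas for $x^*$, and $h(\overline\nu)=1$ by \eqref{eq:constants}. Hence $x^*=\min\{1,h\}$, which is continuous, concave and weakly increasing, with values in $[0,1]$.

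\medskip
\textbf{Step 2.} \emph{A misreport yields at most $u(\nu)$.}
If $\nu\geq\nu^\star$, then $\nu=1/k^2$ for some $k\in[1,K]$. The claim follows from $x^*\leq L_k$ and
\begin{equation}\label{eq:line}
\nu L_k(\hat\nu)-\hat\nu=\lambda\nu-2z\sqrt\nu=u(\nu)\qquad(\nu=1/k^2).
\end{equation}
If $\nu<\nu^\star$, then $\nu x^*(\hat\nu)-\hat\nu\leq\nu^\star x^*(\hat\nu)-\hat\nu\leq u(\nu^\star)=0$.

\medskip
\textbf{Step 3.} \emph{$u(\nu)\leq(\nu-z)^2$ on $[0,1]$.}
With $t=\sqrt\nu$, the difference $(\nu-z)^2-(\lambda\nu-2z\sqrt\nu)$ equals
\begin{equation}\label{eq:quadratic}
q_t(z)=\Big(1-\frac{t^2}{2}\Big)z^2+(2t-3t^2)\,z+t^4-\frac{t^2}{2}.
\end{equation}
This is a convex quadratic in $z$ with discriminant $2t^2D(t)$. For $0<t<1$, either it has no real root, or its larger root is the fraction maximized in \eqref{eq:threshold} and is at most $z'$. Since $\mu\geq\mu'$ means $z\geq z'$, we get $q_t(z)\geq0$. Continuity covers $t=0$ and $t=1$.

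\medskip
\textbf{Step 4.} \emph{The truth yields at least $u(\nu)$.}
By Step~1 and \eqref{eq:square},
\[
\nu x^*(\nu)-p^*(\nu)=\min\Big\{\nu-p^*(\nu),\;\min_{1\leq k\leq K}(k\nu-z)^2\Big\}.
\]
The affine function $\nu-p^*(\nu)$ equals $z^2\geq u(0)$ at $0$ and $1-\overline\nu=u(1)$ at $1$, so it lies above the convex function $u$. For the squares, Step~3 gives $(k\nu-z)^2\geq(\nu-z)^2\geq u(\nu)$ when $\nu\geq z$. Step~3 also gives $u(z)=0$. Thus $z\leq\nu^\star$, and $u(\nu)=0\leq(k\nu-z)^2$ when $\nu\leq z$. \Halmos

\subsection{Relegated proofs for maximal payments and the threshold}

We test mechanisms against two-point distributions. If $\EP[f(\nu)]\geq0$ for all $\mathbb{P}\in\Pmu$, then the distribution on $\{a,b\}$ with mean $\mu$ gives
\begin{equation}\label{eq:pair}
(b-\mu)f(a)+(\mu-a)f(b)\geq0\qquad(0\leq a\leq\mu\leq b\leq1).
\end{equation}

\noindent{\bf Proof of Lemma~\ref{lem:necessary}.}
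(i) For $\nu>0$, apply \eqref{IC} with $\hat\nu=z\sqrt\nu$. Since $x(\hat\nu)\geq\lambda-z^2/\hat\nu$,
\[
\nu x(\nu)-p(\nu)\geq\nu(\lambda-z^2/\hat\nu)-\hat\nu=\lambda\nu-2z\sqrt\nu .
\]
Together with \eqref{IR}, which also covers $\nu=0$, this proves (i).

(ii) The function $f=p-p^*$ satisfies \eqref{eq:pair}. By \eqref{eq:constants}, $p^*(\nu)+\nu p^*(1)=(1+2z)\nu-z^2$. Subtracting this from the second inequality in \eqref{eq:top} gives
\begin{equation}\label{eq:excess}
f(\nu)+\nu f(1)\leq(\nu-z)^2 .
\end{equation}
For $\nu\leq\mu$, insert this bound on $f(\nu)$ into \eqref{eq:pair} with $(a,b)=(\nu,1)$. As $\mu=(2-\mu)z$, the result is
\[
(2-\mu)(\nu-z)f(1)\leq(1-\mu)(\nu-z)^2 .
\]
Since $0<z<\mu$, we may divide by $\nu-z$ and let $\nu\to z$ from either side. This gives $f(1)=0$, that is, $p(1)=\overline\nu$. Then $f(z)\leq0$ by \eqref{eq:excess}. Now \eqref{eq:pair} yields $f(\nu)\geq0$, with the pair $(\nu,1)$ if $\nu\leq\mu$ and the pair $(z,\nu)$ if $\nu\geq\mu$. \Halmos

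\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:maximal}.}
Let $p_m^*(\nu)=\nu x^*(\nu)-u(\nu)$. By \eqref{eq:sandwich}, $(x^*,p_m^*)$ is feasible and $p_m^*\geq p^*$, so it is robustly optimal. Lemma~\ref{lem:necessary}(i) with $x=x^*$ shows that $p_m^*$ is the largest feasible payment rule. The five-piece formula follows by substitution, given $z\leq\nu^\star\leq\overline\nu$. The first of these inequalities was shown in Step~4 above. The second holds because $h$ is strictly increasing and $h(\nu^\star)\leq L_K(\nu^\star)=1=h(\overline\nu)$.

If $\mu=1$, then $\Pmu$ has one element, and Pareto robust optimality is the same as robust optimality. Let $\mu<1$, and let a feasible $(x,p)$ earn at least as much as $(x^*,p_m^*)$ under every $\mathbb{P}\in\Pmu$. It guarantees $z$, so Lemma~\ref{lem:necessary}(ii) applies. We show that $p=p_m^*$.

\medskip
\textbf{Step 1.} \emph{$p\geq p_m^*$.}
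The function $f=p-p_m^*$ satisfies \eqref{eq:pair}. We have $f(1)=0$, since $p(1)=\overline\nu=p_m^*(1)$, and $f(0)\leq0$ by \eqref{IR}. The pair $(\nu,1)$ for $\nu\leq\mu$ and the pair $(0,\nu)$ for $\nu\geq\mu$ give $f(\nu)\geq0$.

\medskip
\textbf{Step 2.} \emph{$p\leq p_m^*$.}
By \eqref{eq:top}, $x(\nu)\leq\min\{1,1+\nu-\overline\nu\}=x^*(\nu)$ for $\nu\geq z$. This applies to every type $\nu=1/k^2$ with $k\in[1,K]$, since $\nu^\star\geq z$. For such a type and any $\hat\nu$, \eqref{IC} and Step~1 give
\[
\nu x(\hat\nu)-\hat\nu\leq\nu x(\nu)-p(\nu)\leq\nu x^*(\nu)-p_m^*(\nu)=u(\nu).
\]
By \eqref{eq:line}, this says $x\leq L_k$. Hence $x\leq x^*$ on all of $[0,1]$, and Lemma~\ref{lem:necessary}(i) gives $p(\nu)\leq\nu x(\nu)-u(\nu)\leq p_m^*(\nu)$ for every $\nu$. \Halmos

\bigskip
\noindent{\bf Proof of Proposition~\ref{prop:sharp}.}
Sufficiency is Theorem~\ref{thm:linear}. Conversely, let a feasible $(x,p)$ guarantee $z$. Lemma~\ref{lem:necessary} and \eqref{eq:top} give $x\leq L_1$ and
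\[
u(\nu)\leq\nu x(\nu)-p(\nu)\leq\nu L_1(\nu)-p^*(\nu)=(\nu-z)^2 .
\]
So the quadratic \eqref{eq:quadratic} satisfies $q_t(z)\geq0$ for all $t\in[0,1]$. At $t=1/2$ this reads $14z^2+4z\geq1$, which forces $z>1/7$. Now take any $t\in[0,1)$ with $D(t)\geq0$. Then $t<3/4$, so the vertex of $q_t$ lies at
\[
\frac{3t^2-2t}{2-t^2}<\frac{3}{23}<\frac17<z .
\]
As $q_t(z)\geq0$ and $z$ lies to the right of the vertex, $z$ is at least the larger root of $q_t$. Maximizing over $t$ gives $z\geq z'$, that is, $\mu\geq\mu'$. \Halmos

\end{document}
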